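\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A stronger inequality for the heat kernel on an Abelian Cayley graph, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Price proved that $H_t(u,v)/H_t(u,u)$ is nondecreasing in $t$ on a weighted Abelian Cayley graph. We show that the odds of this ratio are superadditive: for $u\ne v$,
$$\Omega_{s+t}\ge \Omega_s+\Omega_t,\qquad\text{where}\quad \Omega_t=\frac{H_t(u,v)}{H_t(u,u)-H_t(u,v)}.$$
For all positive values of $\Omega_s$ and $\Omega_t$, this is optimal to within an additive $1/2$. We also determine the groups for which Price's theorem is true. Apart from finitely many finite groups, they are exactly the Abelian groups and the Hamiltonian $2$-groups.
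\end{abstract}

\section{Introduction}

Let $G$ be a group, finite or infinite. A \textbf{weight} on $G$ is a finitely supported function $w:G\to[0,\infty)$ with $w(g)=w(g^{-1})$. It defines a \textbf{weighted Cayley graph}, in which the edge from $u$ to $ug$ has weight $w(g)$. If $L$ is the Laplacian of this graph, the \textbf{heat kernel} is $H_t=e^{-tL}$. Following Price \cite{P}, we say that the graph has \textbf{monotonic diffusion} if $H_t(u,v)/H_t(u,u)$ is nondecreasing in $t$ for all $u,v$. For $u\neq v$ this ratio is less than $1$, and we define its \textbf{odds} by
$$\Omega_t(u,v)=\frac{H_t(u,v)}{H_t(u,u)-H_t(u,v)}.$$

The main theorem of \cite{P} says that $\Omega_t$ is nondecreasing when $G$ is finite and Abelian. Our first theorem strengthens the conclusion.

\begin{theorem}\label{thm:super}
On any weighted Cayley graph of an Abelian group, for $u\ne v$ and $s,t\ge0$,
$$\Omega_{s+t}(u,v)\ge\Omega_s(u,v)+\Omega_t(u,v).$$
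More generally, at any fixed time, $\Omega_t(u,v)$ is a superadditive function of the weight.
\end{theorem}

In particular, $\Omega_{t'}\ge\lfloor t'/t\rfloor\,\Omega_t$ for $t'\ge t>0$. Appendix \ref{app:sharp} shows that the theorem is optimal to within an additive $1/2$, already on cycles.

Our other two theorems concern the hypothesis. Call $G$ \textbf{monotonic} if all its weighted Cayley graphs have monotonic diffusion. Call it \textbf{weight-monotonic} if increasing the weight never decreases $H_t(u,v)/H_t(u,u)$. The second property implies the first, since scaling the weight is the same as scaling time. A \textbf{Hamiltonian $2$-group} is a group $Q_8\times E$, where $Q_8$ is the quaternion group and $E$ is an elementary Abelian $2$-group.

\begin{theorem}\label{thm:weight}
The following are equivalent for any group $G$.
\begin{enumerate}
\item[(a)] $G$ is Abelian or a Hamiltonian $2$-group.
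\item[(b)] $\Omega_t(u,v)$ is superadditive in the weight, for all $t$ and all $u\ne v$.
\item[(c)] $G$ is weight-monotonic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:class}
There is a constant $N$ with the following property. A group that is infinite, or of order greater than $N$, is monotonic if and only if it is Abelian or a Hamiltonian $2$-group.
\end{theorem}

Some finite exceptions are unavoidable: we show in Appendix \ref{app:S3} that $S_3$ is monotonic. For finitely generated groups it makes no difference whether the graphs are required to be connected, because a failure of monotonicity survives a small change of the weight.

Peres asked whether all vertex-transitive graphs have monotonic diffusion. Regev and Shinkar \cite{RS} gave a counterexample, a lamplighter Cayley graph, and raised the Abelian case. Price settled that case using an inequality of Regev and Stephens-Davidowitz \cite{RSD}. His proof also gives weight-monotonicity for finite Abelian groups, which after a Fourier transform is an instance of Ginibre's inequality \cite{Gi}. Monotonic diffusion has since been proved for graphs with three Laplacian eigenvalues \cite{Ni}, regular bipartite graphs with four eigenvalues \cite{KN}, and distance-regular graphs of diameter $3$ with classical parameters \cite{LZ}. Monotonicity in the weight has been studied for other quantities, such as the distance to stationarity, in \cite{LW,DO}. We know of no earlier form of Theorem \ref{thm:super}, and of no earlier classification of monotonic groups.

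The plan is as follows. For Theorem \ref{thm:super} we sum the inequality of \cite{RSD} by parts, much as in Stam's inequality for Fisher information \cite{St}, and then use concavity. For Theorem \ref{thm:weight} we turn a Taylor expansion into relations in the group. For Theorem \ref{thm:class} we use a large finite subgroup to switch on an extra weight abruptly at a chosen time. This converts monotonicity in time into monotonicity in the weight, and the main task is to find the subgroup.

\section{Weights and limits of groups}

We regard weights as elements of the convolution algebra $\ell^1(G)$, and we identify $g\in G$ with the point mass at $g$. Put
$$r_w(x)=\frac{e^w(x)}{e^w(1)},\qquad \Omega_w(x)=\frac{r_w(x)}{1-r_w(x)}\quad(x\ne1),$$
where $e^w$ is the exponential in this algebra. Then $H_t(u,v)/H_t(u,u)=r_{tw}(u^{-1}v)$.

Convolution by $w$ is a self-adjoint operator on $\ell^2(G)$, with norm $\|w\|$. There is a probability measure $\sigma$ with $w^k(1)=\int\lambda^k\,d\sigma(\lambda)$, whose support is the spectrum of $w$. Since $w\ge 0$, the largest point of the spectrum is $\|w\|$. We also have $r_w(x)=\langle\xi,x\xi\rangle$, where $\xi$ is the unit vector proportional to $e^{w/2}$. Hence $0\le r_w\le1$, and $\sqrt{1-r_w}$ is subadditive on $G$. As $e^w$ is a strictly positive operator, $r_w(x)<1$ for $x\ne1$.

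\begin{definition}
We say that $G$ is a \textbf{limit} of a class of groups if, for all $g_1,\dots,g_k\in G$ and all $n$, some group in the class contains $k$ elements satisfying exactly the same relations of length at most $n$.
\end{definition}

For example, subgroups and ultraproducts of groups in a class are limits of that class. If $K$ is a directed union of normal subgroups $K_i$ of $G$, then $G/K$ is a limit of the groups $G/K_i$. Every Abelian group is a limit of finite Abelian groups, since its finitely generated subgroups are residually finite.

\begin{lemma}\label{lem:limit}
Monotonicity, weight-monotonicity and property (b) of Theorem \ref{thm:weight} all pass to limits.
\end{lemma}

\begin{proof}
Write the weights involved in the form $w=\sum c_i(g_i+g_i^{-1})$, and include $x$ among the $g_i$. For $j<n$, the numbers $w^j(x)$ and $w^j(1)$ depend only on the relations of length at most $n$. For every $j$ they are at most $(2\sum c_i)^j$. So $r_w(x)$ is the limit of the corresponding ratios in the approximating groups.
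\end{proof}

\begin{definition}
The \textbf{FC-center} of $G$ is the normal subgroup consisting of the elements with finitely many conjugates.
\end{definition}

\begin{lemma}\label{lem:quot}
Let $K$ be a normal subgroup of $G$ contained in the FC-center. If $G$ is monotonic, or weight-monotonic, then so is $G/K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}, we may assume that $K$ is generated by a finite symmetric set $S$ that is invariant under conjugation by $G$. The weight $\nu=\sum_{s\in S}s$ is then central. The center of $K$ has finite index, so $K$ is amenable, and Kesten's theorem \cite{Ke} gives $\|\nu\|=|S|$. With $\sigma$ the spectral measure of $\nu$, we get
$$\sum_{s\in S}r_{t\nu}(s)=\frac{\int\lambda e^{t\lambda}\,d\sigma}{\int e^{t\lambda}\,d\sigma}\longrightarrow|S|\qquad(t\to\infty).$$
Thus $r_{t\nu}\to1$ on $S$, and by subadditivity $r_{t\nu}\to1$ pointwise on $K$.

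Any weight $w$ on $G/K$ is the image of a weight $\tilde w$ on $G$. By dominated convergence,
$$\frac{e^{\tilde w+t\nu}(x)}{e^{t\nu}(1)}=\sum_{k\in K}e^{\tilde w}(xk^{-1})\,r_{t\nu}(k)\longrightarrow e^w(xK).$$
Therefore $r_{\tilde w+t\nu}(x)\to r_w(xK)$, and both assertions follow.
\end{proof}

\section{Superadditivity on Abelian Cayley graphs}

In this section $G$ is Abelian and is written additively. We need the following result. It is proved for Gaussian sums over lattice cosets in \cite{RSD}, and transferred to heat kernels in \cite[Section 3 and inequality (1)]{P}.

\begin{proposition}[\cite{RSD,P}]\label{prop:RSD}
If $w$ is a weight on a finite Abelian group and $p=e^w$, then for all $x,y$,
$$p(x)^2p(y)^2\le p(x+y)\,p(x-y)\,p(0)^2.$$
\end{proposition}

For $\alpha,\beta>0$ and $u,v\in\mathbb R$, define
$$\Psi(\alpha,\beta)=\frac{2}{\coth(\alpha/2)+\coth(\beta/2)},\qquad Q(u,v)=\frac{(1-e^{-u})(1-e^{-v})}{1+e^{-u-v}}.$$

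\begin{lemma}\label{lem:tangent}
Let $\ell$ be the affine function tangent to $\Psi$ at some point of $(0,\infty)^2$. Then $\ell$ is nondecreasing in each variable, and for all real $u,v$,
$$Q(u,v)\le\ell(Tu,Tv),\qquad\text{where}\quad T=\tanh\frac{u+v}2 .$$
\end{lemma}

\begin{proof}
The function $\Psi$ is the harmonic mean of $\tanh(\alpha/2)$ and $\tanh(\beta/2)$. It is therefore concave, so $\ell\ge\Psi$ on $(0,\infty)^2$. Write $\ell(\xi,\eta)=c_0+c_1\xi+c_2\eta$. Letting $(\xi,\eta)\to0$ gives $c_0\ge0$. The partial derivatives of the harmonic mean lie in $[0,2]$, and the derivative of $\tanh(\cdot/2)$ lies in $[0,1/2]$, so $c_1,c_2\in[0,1]$.

Both sides of the claimed inequality are unchanged when $(u,v)$ is replaced by $(-u,-v)$. So we may assume that $u+v\ge0$.

Suppose first that $u,v>0$, and put $U=\coth(u/2)$ and $V=\coth(v/2)$. Then $Q(u,v)=2/(UV+1)$ and $T=(U+V)/(UV+1)$. Since $z\coth z$ is increasing and $T<1$, we have $T\coth(Tu/2)\le U$ and $T\coth(Tv/2)\le V$. Hence
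$$\ell(Tu,Tv)\ge\Psi(Tu,Tv)\ge\frac{2T}{U+V}=Q(u,v).$$

Otherwise we may assume by symmetry that $u\ge-v\ge0$. Then $1-e^{-u}\ge1-e^{-u-v}\ge0$ and $1-e^{-v}\le v\le0$, so $Q(u,v)\le Tv$. Since $Tu\ge0\ge Tv$, we also have $Tv\le\ell(Tu,Tv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
It suffices to show that $\Omega_{w+w'}(x)\ge\Omega_w(x)+\Omega_{w'}(x)$ for $x\neq0$. By Lemma \ref{lem:limit} we may take $G$ finite. By continuity we may take $w$ and $w'$ positive everywhere.

Put $p=e^w$ and $p'=e^{w'}$, and write $r_w(x)=e^{-\alpha}$ and $r_{w'}(x)=e^{-\beta}$. Since $\coth(\alpha/2)=1+2\Omega_w(x)$, and likewise for $\beta$, the inequality to be proved is
\begin{equation}\label{eq:goal}
1-r_{w+w'}(x)\le\Psi(\alpha,\beta).
\end{equation}

Let $\pi(y)=p(y)p'(y)$ and $Z=\sum_y\pi(y)=e^{w+w'}(0)$. Write $\mathbb E$ for the average over $y\in G$ with probabilities $(\pi(y)+\pi(y+x))/2Z$. Set
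$$u(y)=\log\frac{p(y)}{p(y+x)},\qquad v(y)=\log\frac{p'(y)}{p'(y+x)},$$
$$T(y)=\tanh\frac{u(y)+v(y)}2=\frac{\pi(y)-\pi(y+x)}{\pi(y)+\pi(y+x)}.$$
Because $p$ and $p'$ are even and $p*p'=e^{w+w'}$,
$$1-r_{w+w'}(x)=\frac1{2Z}\sum_y\big(p(y)-p(y+x)\big)\big(p'(y)-p'(y+x)\big)=\mathbb E\,Q(u,v).$$
Summing by parts and applying Proposition \ref{prop:RSD}, we have
$$\mathbb E[Tu]=\frac1{2Z}\sum_y\big(\pi(y)-\pi(y+x)\big)u(y)=\frac1{2Z}\sum_y\pi(y)\log\frac{p(y)^2}{p(y+x)p(y-x)}\le\alpha.$$
In the same way, $\mathbb E[Tv]\le\beta$. Let $\ell$ be tangent to $\Psi$ at $(\alpha,\beta)$. Lemma \ref{lem:tangent} now gives
$$\mathbb E\,Q(u,v)\le\ell\big(\mathbb E[Tu],\mathbb E[Tv]\big)\le\ell(\alpha,\beta)=\Psi(\alpha,\beta),$$
which is \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:ham}
Hamiltonian $2$-groups have property (b) of Theorem \ref{thm:weight}.
\end{corollary}

\begin{proof}
Let $G=Q_8\times E$, with center $C=\{\pm1\}\times E$. Every $g\notin C$ satisfies $g^{-1}=-g$, so every weight satisfies $w(g)=w(-g)$ off $C$. Each element of $G$ is uniquely $qc$ with $q\in\{1,i,j,k\}$ and $c\in C$. This identifies $G$, as a set, with the elementary Abelian $2$-group $(Q_8/\{\pm1\})\times C$.

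The two group laws give the same value of $u^{-1}v$ when $uC=vC$. Otherwise they give values outside $C$ that agree up to sign. So each weight defines the same weighted graph for both laws, and Theorem \ref{thm:super} applies.
\end{proof}

\section{Weight-monotonic groups}

In this section we prove Theorem \ref{thm:weight}. We say that $x$ \textbf{inverts} $y$ if $x^{-1}yx=y^{-1}$.

\begin{lemma}\label{lem:taylor}
Let $G$ be weight-monotonic, and let $a,d\in G$ be elements that do not commute. Put $\mu=a+a^{-1}$ and $\nu=d+d^{-1}$. Let $c$ be a weight supported in the center of $G$, and define $\tau(f)=(fe^c)(1)/e^c(1)$. Then
\begin{equation}\label{eq:taylor}
2\tau(\mu^2\nu^2)+\tau(\mu\nu\mu\nu)\ge3\tau(\mu^2)\tau(\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
The functional $\tau$ is a trace. It vanishes on $\nu\mu^k$ and on $\mu\nu^k$ for all $k\ge0$, because these are supported on noncentral elements. For $\lambda,\varepsilon\ge0$, Duhamel's formula gives
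$$2r_{c+\lambda\mu+\varepsilon\nu}(d)=\frac{\tau(\nu e^{\lambda\mu+\varepsilon\nu})}{\tau(e^{\lambda\mu+\varepsilon\nu})}=\varepsilon J(\lambda)+O(\varepsilon^2),$$
where
$$J(\lambda)=\frac{\int_0^1\tau(\nu e^{s\lambda\mu}\nu e^{(1-s)\lambda\mu})\,ds}{\tau(e^{\lambda\mu})}
=\frac{\tau(\nu^2)+\frac{\lambda^2}{6}\big(2\tau(\mu^2\nu^2)+\tau(\mu\nu\mu\nu)\big)+O(\lambda^3)}{1+\frac{\lambda^2}2\tau(\mu^2)+O(\lambda^3)}.$$
Weight-monotonicity forces $J(\lambda)\ge J(0)$, and the coefficient of $\lambda^2$ gives \eqref{eq:taylor}.
\end{proof}

\begin{corollary}\label{cor:relations}
If $a$ and $d$ are noncommuting elements of a weight-monotonic group, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $a^2=d^{\pm2}\ne1$;
\item[(ii)] $(a^{\pm1}d^{\pm1})^2=1$ for some choice of signs;
\item[(iii)] one of $a,d$ inverts the other.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $c=0$. If (i) fails, then $\tau(\mu^2\nu^2)=\tau(\mu^2)\tau(\nu^2)>0$, so \eqref{eq:taylor} gives $\tau(\mu\nu\mu\nu)>0$. Thus $a^id^ja^kd^l=1$ for some $i,j,k,l\in\{\pm1\}$. The case $(k,l)=(-i,-j)$ would make $a$ and $d$ commute. The other three cases give (ii) or (iii).
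\end{proof}

\begin{lemma}\label{lem:invol}
In a weight-monotonic group, every involution is central.
\end{lemma}

\begin{proof}
Let $a$ be an involution. By Corollary \ref{cor:relations}, $a$ inverts every element with which it does not commute. If $d$ is such an element, then $ad$ is an involution that does not commute with $a$. So $a$ inverts $ad$, which means that $a$ commutes with $ad$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:Q8}
If $m\ge3$ is odd, then $Q_8\times\mathbb Z/m$ is not weight-monotonic.
\end{lemma}

\begin{proof}
Let $z$ generate $\mathbb Z/m$, and take $a=(i,z)$ and $d=(j,z)$. The element $g=a^2=d^2=(-1,z^2)$ is central of order $2m$, and $g^m=(-1,1)$. We have
$$\mu^2=\nu^2=2+g+g^{-1},\qquad \mu^2\nu^2=6+4(g+g^{-1})+g^2+g^{-2},\qquad \mu\nu\mu\nu=g^m\mu^2\nu^2.$$
Take $c=\gamma(g+g^{-1})$ with $\gamma>0$ small. Then $\tau(g^{\pm1})=\gamma+O(\gamma^2)$, and $\tau(g^k)=O(\gamma^2)$ unless $k\equiv0,\pm1\pmod{2m}$. So $\tau(\mu^2\nu^2)=6+8\gamma+O(\gamma^2)$ and $\tau(\mu\nu\mu\nu)\le2\gamma+O(\gamma^2)$. The left side of \eqref{eq:taylor} is at most $12+18\gamma+O(\gamma^2)$, while the right side is $12+24\gamma+O(\gamma^2)$.
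\end{proof}

\begin{proposition}\label{prop:pairs}
In a weight-monotonic group, any two noncommuting elements generate a copy of $Q_8$.
\end{proposition}

\begin{proof}
Let $K=\langle a,d\rangle$ be non-Abelian. Case (ii) of Corollary \ref{cor:relations} is impossible, since Lemma \ref{lem:invol} would make $a^{\pm1}d^{\pm1}$ central. In case (i), $d$ inverts $ad^{\mp1}$. So in every case $K=\langle x,y\rangle$, where $x$ inverts $y$ and $y^2\ne1$.

The element $x^2$ is central in $K$, so $K/\langle x^2\rangle$ is weight-monotonic by Lemma \ref{lem:quot}. By Lemma \ref{lem:invol}, the image of $x$ is central in this quotient. Hence $y^2\in\langle x^2\rangle$. Now $x$ both commutes with $y^2$ and inverts it, so $y^2$ is an involution. It follows that $x$ has order $4m$ for some $m$, and that $y^2=x^{2m}$.

If $m$ were even, then $x^m$ would be central in $K$ and $(x^my)^2=1$. Lemma \ref{lem:invol} would then make $y$ central in $K$. So $m$ is odd, and
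$$K=\langle x^m,y\rangle\times\langle x^4\rangle\cong Q_8\times\mathbb Z/m.$$
Lemma \ref{lem:Q8} gives $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Theorem \ref{thm:super} and Corollary \ref{cor:ham} show that (a) implies (b). Since odds are nonnegative, (b) implies (c).

Finally, suppose that $G$ is non-Abelian and that any two noncommuting elements generate $Q_8$. Every conjugate of an element $g$ is then $g^{\pm1}$, so all subgroups are normal. The Dedekind--Baer theorem \cite[5.3.7]{Ro} says that such a group is $Q_8\times E\times B$, where $E$ is an elementary Abelian $2$-group and $B$ is Abelian with all elements of odd order. For $b\in B$, the elements $(i,1,b)$ and $(j,1,1)$ generate $Q_8$ only if $b=1$. So $B$ is trivial. Together with Proposition \ref{prop:pairs}, this shows that (c) implies (a).
\end{proof}

\section{Monotonic diffusion on large groups}

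Here we show that an infinite monotonic group is weight-monotonic, and deduce Theorem \ref{thm:class}. We write $G^*$ for the ultrapower of $G$ along a fixed nonprincipal ultrafilter on $\mathbb N$. It contains $G$, and by Lemma \ref{lem:limit} it is monotonic whenever $G$ is.

We begin with the switching argument.

\begin{lemma}\label{lem:switch}
Suppose there are arbitrarily large finite groups $M$, each with an action of $\Gamma$, such that $\Gamma\ltimes M$ is monotonic. Then $\Gamma$ is weight-monotonic.
\end{lemma}

\begin{proof}
Let $w,w'$ be weights on $\Gamma$. The uniform probability measure $\theta$ on $M$ is a central idempotent in the group algebra of $\Gamma\ltimes M$. Consider the weight
$$W=w+w'\theta+(\log|M|)\,\theta.$$
We have $e^{tW}=(1-\theta)e^{tw}+|M|^t\,\theta\, e^{t(w+w')}$. So for $x\in\Gamma$,
$$e^{tW}(x)=\big(1-|M|^{-1}\big)e^{tw}(x)+|M|^{t-1}e^{t(w+w')}(x).$$
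As $|M|\to\infty$, the ratio $r_{tW}(x)$ tends to $r_{tw}(x)$ if $t<1$, and to $r_{t(w+w')}(x)$ if $t>1$. Monotonicity gives $r_{sw}(x)\le r_{t(w+w')}(x)$ for $s<1<t$. Now let $s,t\to1$.
\end{proof}

We will find the groups $M$ by using the FC-center, so we first show that it is infinite. The last step of the next proof is a variant of a known argument for lower limits of convolution ratios; compare \cite{FK}.

\begin{lemma}\label{lem:drop}
On any infinite group there is a weight $W$ such that the functions
$$f(t)=e^{tW}(1),\qquad D(t)=\frac1{f(t)}\int_0^tf(s)f(t-s)\,ds$$
satisfy $D(t_1)>2D(t_2)$ for some $0<t_1<t_2$.
\end{lemma}

\begin{proof}
Put $t_1=120$. Choose a finite symmetric set $S$ with $1\in S$ and $|S|>e^{t_1}$. Let $\Lambda=\langle S\rangle$ and $X=\sum_{s\in S}s$. Since $1\in S$, the spectrum of $X$ lies in $(-\|X\|,\|X\|]$.

The spectral measure of $X$ has mass at most $1/|S|$ at $\|X\|$. Indeed, suppose $\varphi\in\ell^2(\Lambda)$ is a real eigenfunction for $\|X\|$. Then so is $|\varphi|$, by the variational principle, and so $\varphi$ vanishes nowhere, by connectedness. The eigenspace thus has dimension at most $1$. It is invariant under translations, so it consists of constants. The mass in question is therefore $1/|\Lambda|$ if $\Lambda$ is finite, and $0$ otherwise.

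Take $W=(X/\|X\|)^m$. As $m\to\infty$, the value $f(t_1)$ tends to a limit that is at most $1+e^{t_1}/|S|<2$. Fix $m$ with $f(t_1)\le2$. Since $f\ge1$, we have $D(t_1)\ge60$.

Let $I(b)=\int_0^be^{-t/2}f(t)\,dt$. As $f$ is nondecreasing, $I(t_1)\le4$. As $1$ is in the spectrum of $W$, we have $I(b)\to\infty$. Choose $b$ with $I(b)=I(t_1)+1$. Then
$$\int_{t_1}^bD(t)\,e^{-t/2}f(t)\,dt\le\int_0^b\!\!\int_0^te^{-t/2}f(s)f(t-s)\,ds\,dt\le I(b)^2\le25.$$
The measure $e^{-t/2}f(t)\,dt$ has mass $1$ on $(t_1,b]$, so $D(t_2)\le25$ for some $t_2>t_1$.
\end{proof}

\begin{proposition}\label{prop:FC}
An infinite monotonic group has infinite FC-center.
\end{proposition}

\begin{proof}
Suppose the FC-center is finite. The quotient by it is infinite, has trivial FC-center, and is monotonic by Lemma \ref{lem:quot}. So we may assume that $G$ has trivial FC-center. Take $W$ from Lemma \ref{lem:drop}, and let $\Lambda$ be the countable group generated by its support.

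Let $F\subset\Lambda$ be finite. Consider the elements $d\in G$ such that $d\in F$, or $d^{-1}hd\in F$ for some $h\in F\setminus\{1\}$. They form a finite union of cosets of subgroups of infinite index, namely the trivial subgroup and centralizers. By Neumann's lemma \cite{Ne}, no group is such a union. Choosing $d$ outside this set, for a sequence of sets $F$ exhausting $\Lambda$, we obtain $d\in G^*$ with
$$d\notin\Lambda,\qquad \Lambda\cap d^{-1}\Lambda d=\{1\}.$$

Put $\nu=d+d^{-1}$. Since $e^{tW}(d)=0$, Duhamel's formula gives
$$r_{t(W+\varepsilon\nu)}(d)=\varepsilon R(t)+O(\varepsilon^2),\qquad R(t)=\frac1{f(t)}\int_0^t\big(e^{sW}\nu e^{(t-s)W}\big)(d)\,ds.$$
For $h,h'\in\Lambda$, the equation $hdh'=d$ has only the solution $h=h'=1$, and the equation $hd^{-1}h'=d$ has at most one solution. Since $0\le e^{sW}(h)\le f(s)$, it follows that $D(t)\le R(t)\le2D(t)$. So $R(t_1)>R(t_2)$. For small $\varepsilon$, this contradicts the monotonicity of $G^*$.
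\end{proof}

The \textbf{upper FC-central series} of a group starts at the trivial subgroup. At each step it passes to the preimage of the FC-center of the quotient, and at limit ordinals it takes unions. We will use the theorem of McLain and Duguid that a finitely generated group is virtually nilpotent if this series reaches the whole group; see \cite[Theorem 1]{FV}.

\begin{proposition}\label{prop:fg}
An infinite, finitely generated, monotonic group $\Gamma$ is weight-monotonic.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:limit} and \ref{lem:quot} and transfinite induction, the quotient of $\Gamma$ by each term of its upper FC-central series is monotonic. The final quotient has trivial FC-center. It is therefore finite by Proposition \ref{prop:FC}, and hence trivial. So $\Gamma$ is virtually nilpotent.

Thus $\Gamma$ has a torsion-free nilpotent normal subgroup of finite index. The center $A$ of this subgroup is isomorphic to $\mathbb Z^k$ with $k\ge1$. It is normal in $\Gamma$, and $\Gamma$ acts on it with finite orbits. The map
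$$A\to\Gamma^*,\qquad a\mapsto(a,a^2,a^3,\dots)$$
is an injective $\Gamma$-equivariant homomorphism, and its image meets $\Gamma$ trivially. So $\Gamma\ltimes A$ embeds in $\Gamma^*$ and is monotonic.

The subgroup $A^n$ of $n$th powers is normal in $\Gamma\ltimes A$ and lies in its FC-center. By Lemma \ref{lem:quot}, the group $\Gamma\ltimes(A/A^n)$ is monotonic for every $n$. Lemma \ref{lem:switch} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:infinite}
Every infinite monotonic group $G$ is weight-monotonic.
\end{theorem}

\begin{proof}
It is enough to show that each finitely generated subgroup $\Gamma$ of $G$ is weight-monotonic. If $G^*$ has an infinite finitely generated subgroup, then $\Gamma$ is contained in such a subgroup, and Proposition \ref{prop:fg} applies.

We may therefore assume that $G^*$ is locally finite. Then, for each $k$, the subgroups of $G$ with $k$ generators have bounded order. Otherwise a sequence of $k$-tuples would generate an infinite subgroup of $G^*$. In particular $\Gamma$ is finite, and there is an integer $q\geq1$ with $g^q=1$ for all $g\in G$.

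By Proposition \ref{prop:FC}, the FC-center of $G$ is infinite. We choose distinct elements $g_1,g_2,\dots$ in it, so that $g_i$ commutes with all conjugates of $g_1,\dots,g_{i-1}$. This is possible because the centralizer of these finitely many conjugates is a normal subgroup of finite index. Let $B_i$ be generated by the $\Gamma$-conjugates of $g_i$. The groups $B_i$ are normalized by $\Gamma$, commute with one another, and have bounded order.

Passing to a subsequence, we find one finite group $B$ with an action of $\Gamma$, and equivariant isomorphisms $\varphi_i:B\to B_i$. Passing to a further subsequence, we arrange that for each $b\in B$ the sequence $(\varphi_i(b))_i$ is either constant or injective. Call $b$ \emph{moving} in the second case. Some $b$ is moving, since the $g_i$ are distinct. The groups $\Gamma_i=\langle\Gamma,B_1,\dots,B_i\rangle$ are finite. So, by one more passage to a subsequence, we may assume that
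$$\varphi_i(b)\notin\Gamma_{i-1}\qquad\text{for all $i$ and all moving $b$.}$$

Now define
$$\psi_j(b)=\varphi_{(j-1)q+1}(b)\,\varphi_{(j-1)q+2}(b)\cdots\varphi_{jq}(b).$$
The maps $\psi_j$ are equivariant homomorphisms with commuting images. If $b$ is not moving, then $\psi_j(b)$ is a $q$th power, and so equals $1$. If $b$ is moving, then $\psi_j(b)\notin\Gamma_{jq-1}$. Hence $\psi_j(B)$ is a nontrivial subgroup of $\Gamma_{jq}$ that meets $\Gamma_{(j-1)q}$ trivially.

It follows by induction on $n$ that the group $M_n=\psi_1(B)\cdots\psi_n(B)$ has order at least $2^n$ and meets $\Gamma$ trivially. It is normalized by $\Gamma$, so $\Gamma\ltimes M_n$ is a subgroup of $G$. Lemma \ref{lem:switch} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Abelian groups and Hamiltonian $2$-groups are monotonic by Theorem \ref{thm:weight}. For infinite groups, the converse follows from Theorems \ref{thm:infinite} and \ref{thm:weight}.

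Suppose there were finite monotonic groups $G_n$, with $|G_n|\to\infty$, that are neither Abelian nor Hamiltonian $2$-groups. By the last part of the proof of Theorem \ref{thm:weight}, each $G_n$ contains a noncommuting pair that does not generate $Q_8$. A noncommuting pair generates $Q_8$ exactly when each of its elements inverts the other. So a nonprincipal ultraproduct of the $G_n$ also contains a noncommuting pair that does not generate $Q_8$. But the ultraproduct is infinite and monotonic, which contradicts Theorem \ref{thm:infinite} and Proposition \ref{prop:pairs}.
\end{proof}

\section{Directions for further work}

Theorem \ref{thm:super} shows that, on an Abelian Cayley graph,
$$\frac{\Omega_{t'}(u,v)}{t'}\ge\frac12\cdot\frac{\Omega_t(u,v)}{t}\qquad(t'\ge t>0),$$
and that the factor $1/2$ can be dropped when $t'/t$ is an integer. Can it always be dropped? Writing $r$ for $H_t(u,v)/H_t(u,u)$, this would amount to the differential inequality $t\,\partial_tr\ge r(1-r)$, an analogue of the Moore--Shannon inequality for reliability \cite{MS}. We have not been able to prove or disprove it.

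The constant $N$ in Theorem \ref{thm:class} comes from a compactness argument, and we do not have a value for it. It would be interesting to know the full list of exceptional finite groups. By Theorem \ref{thm:weight}, none of them is weight-monotonic.

\appendix

\section{Appendix: Sharpness of Theorem \ref{thm:super}}\label{app:sharp}

Consider $\mathbb Z$ with unit weights on $\pm1$. The local central limit theorem gives
$$\frac{H_{n^2t}(0,n)}{H_{n^2t}(0,0)}\longrightarrow e^{-1/(4t)}\qquad(n\to\infty).$$
Therefore $\Omega_{n^2t}(0,n)$ tends to
$$\omega(t)=\frac1{e^{1/(4t)}-1}=4t-\frac12+\frac12\,h\Big(\frac1{8t}\Big),\qquad h(z)=\coth z-\frac1z.$$
The function $h$ is positive and increasing on $(0,\infty)$, so
$$\omega(s+t)<\omega(s)+\omega(t)+\tfrac12.$$
Moreover, $\omega$ takes every positive value, and $\mathbb Z$ is a limit of finite cyclic groups. So for any $A,B>0$ there are cycles, vertices and times for which $\Omega_s$ and $\Omega_t$ are arbitrarily close to $A$ and $B$, while $\Omega_{s+t}<A+B+1/2$. In particular, the right side of the inequality in Theorem \ref{thm:super} cannot be multiplied by any constant greater than $1$.

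\section{Appendix: Monotonic diffusion on $S_3$}\label{app:S3}

Give the two $3$-cycles weight $f$, and give the transpositions $s_1,s_2,s_3$ weights $g_1,g_2,g_3$, with sum $g$. In the two-dimensional irreducible representation, $\sum g_is_i$ has eigenvalues $\pm h$ with $0\le h\le g$. The trace of $s_1\sum g_is_i$ in this representation is $3g_1-g$. We can write this trace as $2ch$ with $|c|\le1$, and then $g+2ch=3g_1\ge0$.

Put $E=e^{3ft}$. By Fourier inversion, the ratio $r_{tw}$ takes the values
$$\frac{E\cosh gt-\cosh ht}{E\cosh gt+2\cosh ht}\qquad\text{and}\qquad\frac{E\sinh gt+2c\sinh ht}{E\cosh gt+2\cosh ht}$$
at a $3$-cycle and at $s_1$, respectively. The first is nondecreasing in $t$, because $E\cosh gt/\cosh ht$ is.

The second is nondecreasing in $E$, because $\tanh gt\ge c\tanh ht$. With $E\ge1$ held fixed, its derivative in $t$ has the sign of
$$E^2g+4ch+2E\big[(g+ch)\cosh gt\cosh ht-(h+cg)\sinh gt\sinh ht\big].$$
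We have $g+ch\ge\max(0,h+cg)$, so the bracket is at least $(g+ch)\cosh((g-h)t)\ge g+ch$. The whole expression is therefore at least $3(g+2ch)\ge0$. The same argument applies to $s_2$ and $s_3$, so $S_3$ is monotonic.

\begin{thebibliography}{RSD}

\bibitem[DO]{DO} C. Defant and K. Ono, Proof of the Lyons--White conjecture, arXiv:2608.27708.

\bibitem[FK]{FK} S. Foss and D. Korshunov, Lower limits and equivalences for convolution tails, \emph{Ann. Probab.} 35 (2007).

\bibitem[FV]{FV} J. Frisch and P. Vahidi Ferdowsi, Non-virtually nilpotent groups have infinite conjugacy class quotients, arXiv:1803.05064.

\bibitem[Gi]{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970).

\bibitem[Ke]{Ke} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959).

\bibitem[KN]{KN} T. Kubo and R. Namba, Monotonic normalized heat diffusion for regular bipartite graphs with four eigenvalues, arXiv:2103.08149.

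\bibitem[LZ]{LZ} S. Liu and H. Zhang, Monotonic normalized heat diffusion for distance-regular graphs with classical parameters of diameter 3, arXiv:2505.04314.

\bibitem[LW]{LW} R. Lyons and G. White, Monotonicity for continuous-time random walks, \emph{Ann. Probab.} 51 (2023), 1112--1138.

\bibitem[MS]{MS} E. F. Moore and C. E. Shannon, Reliable circuits using less reliable relays, \emph{J. Franklin Inst.} 262 (1956).

\bibitem[Ne]{Ne} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954).

\bibitem[Ni]{Ni} B. Nica, A note on normalised heat diffusion for graphs, \emph{Bull. Aust. Math. Soc.} 102 (2020), 1--6.

\bibitem[P]{P} T. M. Price, An inequality for the heat kernel on an Abelian Cayley graph, \emph{Electron. Commun. Probab.} 22 (2017); arXiv:1612.07306.

\bibitem[RS]{RS} O. Regev and I. Shinkar, A counterexample to monotonicity of relative mass in random walks, \emph{Electron. Commun. Probab.} 21 (2016), no. 8.

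\bibitem[RSD]{RSD} O. Regev and N. Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem[Ro]{Ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem[St]{St} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959).

\end{thebibliography}

\end{document}
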